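# Exact Thermodynamics and Boundary Phases of the XXZ Heisenberg Chain with Impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the free energy of a spin-$S$ impurity at the end of the integrable spin-$s$ XXZ chain, for anisotropy $\gamma=\pi/p$ and for the isotropic chain. The result holds at every temperature and field, and its proof does not use the string hypothesis. As the coupling varies, the impurity passes through up to $\min(2s,2S)+1$ phases. We give the ground state energy, residual entropy and Curie constant of each. When both spins are at least 1, there are intermediate phases whose degeneracy is that of a free spin times that of an overscreened spin. We also prove that the impurity entropy is monotone in the Kondo range, and that the Wilson ratio is 1 for exact screening.

## I. Introduction

One magnetic impurity can change the low-temperature behaviour of a gapless chain completely [1]. It may be screened, left partly free or overscreened, and its residual entropy $\ln g$ records the outcome [2].

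Integrable chains allow these effects to be followed exactly. Andrei and Johannesson placed an arbitrary spin in the periodic Heisenberg chain [3], and Lee and Schlottmann treated hosts of higher spin [4]. In an open chain the impurity bond may have any strength [5]. Dai, Wang and Eckern considered isotropic hosts and impurities of arbitrary spins, and described strong coupling by two "ghost" spins [6]. For XXZ hosts with $s=\frac12,1$, Hou, Shi, Yue and Zhao proposed Fermi-liquid formulas for the specific heat, susceptibility and Kondo temperature at every $S$ [7]. Zhakenov, Kattel and Andrei found that boundary bound states require a sum over several towers of states [8]. With Gleis, they obtained the phase diagram for $S=\frac12$ in the isotropic spin-$s$ chain [9]. Sun, Qiao, Cao and Yang solved the XXZ case $s=S=\frac12$ with the quantum transfer matrix [10].

These calculations rest on the string hypothesis or on assumed properties of the quantum transfer matrix. For the periodic spin-$\frac12$ chain, those properties were proved at high temperature in [11], and the bulk thermodynamic Bethe ansatz (TBA) is the subject of [12]. Here we work directly with the impurity partition functions. Fusion relations between such functions are known in field theory [13], and the passage from fusion relations to TBA equations is also known [14]. We prove both steps for the open chain and solve the equations at low temperature. Our main result is that

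$$g=(2S-j+1)\,d_j,\qquad d_j=\frac{\sin\frac{(j+1)\pi}{2s+2}}{\sin\frac{\pi}{2s+2}},\qquad j=0,1,\dots,\min(2s,2S),\tag{1}$$

where $j$ is fixed by the coupling. The two extreme values of $j$ give the known free-spin and multichannel Kondo values. To our knowledge the intermediate values are new.

## II. The model

Put $k=2s$, $n=2S$ and $\gamma=\pi/p$, where $p\ge k+2$ is an integer and $n\le p-1$. The isotropic chain, $p=\infty$, is included. Write $\operatorname{sh}u=\sinh(\gamma u)/\gamma$ and $[y]=\sin(\gamma y)/\gamma$. The Lax operator is

$$\mathcal L_n(u)=\begin{pmatrix}\operatorname{sh}(u+\frac i2+iS^z)& iS^-\\ iS^+&\operatorname{sh}(u+\frac i2-iS^z)\end{pmatrix},\tag{2}$$

with $S^+|r\rangle=\sqrt{[S-r][S+r+1]}\,|r+1\rangle$ and $S^-=(S^+)^\dagger$. Fuse $k$ copies of $\mathcal L_n$ and divide by the highest-weight eigenvalue $\mathcal N_n(x)=\prod_{l=1}^k\operatorname{sh}\big(x+\frac i2(n-k)+il\big)$. This gives the matrix $R_n(x)$, which acts on the impurity and one spin-$s$ site. Define

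$$\mathcal J=\{|s-S|+1,\dots,s+S\},\qquad f_\nu(x)=i\frac{d}{dx}\ln\frac{\operatorname{sh}(x+i\nu/2)}{\operatorname{sh}(x-i\nu/2)},\qquad b_n=\sum_{J\in\mathcal J}f_{2J-1}.\tag{3}$$

We use four standard properties of $R_n$ [15].

**(a)** It conserves $S^z$, and $R_k(0)$ is the permutation $P$. With $\check R=PR_k$, the Yang–Baxter equation on sites 1 and 2 is
$$\check R_{12}(u)R_{n,1}(x+u)R_{n,2}(x)=R_{n,1}(x)R_{n,2}(x+u)\check R_{12}(u).$$

**(b)** Its poles lie at $x=-iJ$ modulo $ip$, with $J\in\mathcal J$. It tends to invertible constants as $\operatorname{Re}x\to\pm\infty$.

**(c)** It satisfies $R_n(x)^{-1}=R_n(-x)$ and $R_n(x)^\dagger=R_n(-\bar x)$. Indeed, for generic $\gamma<\pi/p$ it is the unique normalized solution of $\mathcal L_k(u)\mathcal L_n(u+x)R=R\,\mathcal L_n(u+x)\mathcal L_k(u)$. Take the inverse and the adjoint of this equation, using $\mathcal L(u)^{-1}\propto\mathcal L(-u)$ and $\mathcal L(u)^\dagger=-\mathcal L(-\bar u)$. Then let $\gamma\to\pi/p$.

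**(d)** For generic $\gamma$, the product $R_n(x+\frac i2)R_n(x-\frac i2)$ for two impurities on one site is block triangular in a fixed basis of the impurity spaces. One diagonal block is $R_{n+1}(x)R_{n-1}(x)$. The other is a scalar of spin zero, equal to $\prod_{l=1}^n\operatorname{sh}(y_l-\frac{ik}2)/\operatorname{sh}(y_l+\frac{ik}2)$ with $y_l=x+\frac i2(n+1-2l)$. Applying $i\frac d{dx}\ln$ to this scalar gives $-b_n(x)$.

The Hamiltonian is

$$H=A_n(c)+H_N,\qquad A_n=iR_n'R_n^{-1},\qquad H_N=\sum_{l=1}^{N-1}h_{l,l+1},\qquad h=A_k(0)=i\check R'(0),\tag{4}$$

where $A_n(c)$ couples the impurity to site 1. By (b) and (c), $A_n(x)$ is analytic for $|\operatorname{Im}x|<1$, vanishes at infinity in that strip, and obeys $A_n(x)^\dagger=A_n(\bar x)$.

The coupling $c$ is either real, or $c=ia$ with $0\le a<p-s-S$ and $a\notin\mathcal J$. For $\gamma=0$, let $P_J$ project on total spin $J$. Then

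$$A_n(c)=-\sum_JP_J\sum_{J'=J+1}^{s+S}\frac{2J'}{c^2+J'^2},\tag{5}$$

which is Hermitian for both kinds of $c$. If one of the spins is $\frac12$, it is, up to a constant, a Heisenberg bond of strength $2/[c^2+(s+S)^2]$. For $\gamma\neq0$ and imaginary $c$, $H$ need not be Hermitian, but our formulas still hold.

Let $\beta=1/T$ and $\theta=B/T$, where $B$ is the magnetic field. Let $X$ be any $S^z$-conserving operator on site 1 and an attached finite-dimensional space. Let $Y$ be such an operator at site $N$. Put
$$Z_N(X,Y)=\operatorname{tr}e^{-\beta(H_N+X+Y)+\theta S^z_{\rm tot}}.$$
A dash will mean that nothing is attached, and $Z_N=Z_N(-,-)$.

Three results hold for translation-invariant finite-range chains at every finite $\beta$.

- The operator $e^{-\beta(H_N+X)}e^{\beta H_N}$ converges in norm, with superexponentially small tails away from the end [16].
- The Gibbs state near an end converges. As a functional on such operators, its limit is analytic in the interaction [16].
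- The Gibbs states of finite chains cluster exponentially, uniformly in $N$ [17, Theorem 6.2].

Together they give

$$\lim_{N\to\infty}\frac{Z_N(X,Y)}{Z_N}=\zeta(X)\,\tilde\zeta(Y),\qquad \zeta(X)=\lim_{N\to\infty}\frac{Z_N(X,-)}{Z_N},\tag{6}$$

where $\tilde\zeta$ is the corresponding limit at the right end. The function $\zeta$ is jointly analytic in $X$ and in real $\beta,\theta$. We define

$$z_n(x)=\zeta(A_n(x)),\qquad F_{\rm imp}=-T\ln z_n(c).\tag{7}$$

Since $z_k(0)=\lim Z_{N+1}/Z_N$, the bulk free energy per site is $-T\ln z_k(0)$.

Differentiating (a) at $u=0$ gives Sutherland's relation [18], $[h_{12},R_1R_2]=i(R_1R_2'-R_1'R_2)$. Put $\mathcal T=R_1\cdots R_N$ and $\tilde A=iR^{-1}R'$. Summing over the bonds, we get

$$(H_N+A_{1})\,\mathcal T=\mathcal T\,(H_N+\tilde A_{N}).\tag{8}$$

Also $\mathcal TX\mathcal T^{-1}=R_1XR_1^{-1}$, and $\mathcal T$ commutes with $S^z_{\rm tot}$. Hence
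$$Z_N(A+RXR^{-1},-)=Z_N(X,\tilde A).$$
With $X$ absent, this gives $\tilde\zeta(\tilde A)=\zeta(A)$. With $X$ present, (6) gives

$$\zeta(A_n+R_nXR_n^{-1})=z_n\,\zeta(X).\tag{9}$$

If $X$ is a boundary field, the operator on the left is the boundary term of Sklyanin's construction [19]. Thus $F_{\rm imp}$ is independent of the boundary fields, as found for $s=S=\frac12$ in [10]. By (6), impurities at the two ends contribute additively.

Next take $X=A_{n'}(x')$. The operator in (9) is then $iR'R^{-1}$ for the product $R=R_n(x)R_{n'}(x')$, so $\zeta$ is multiplicative on such products. A trace is also additive over triangular blocks. Property (d) therefore gives an identity between finite traces, which extends to $\gamma=\pi/p$ by continuity. Letting $N\to\infty$, we obtain

$$z_n(x+\tfrac i2)\,z_n(x-\tfrac i2)=z_{n-1}(x)z_{n+1}(x)+e^{\beta b_n(x)},\qquad 1\le n\le p-1,\quad z_0=1.\tag{10}$$

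For finite $p$ the hierarchy closes. We have $[p]=0$ and $[p-y]=[y]$. So $\mathcal L_p$ is the direct sum of $\mathcal L_{p-2}$ and two blocks $\pm\operatorname{sh}\big(u+\frac i2(p+1)\big)\sigma^z$ with $S^z=\pm p/2$. These two blocks contribute constants to $R_p$. Since $i\frac d{dx}\ln(\mathcal N_{p-2}/\mathcal N_p)=f_{p-k}$,

$$z_p=e^{-\beta f_{p-k}}z_{p-2}+2\cosh(p\theta/2).\tag{11}$$

## III. The ground state

Let $K(x)=1/(2\cosh\pi x)$ and $\varepsilon=2\pi K$. Put $m=\min(n,k)$ and $M=\max(n,k)$. The Fourier transform of $f_\nu$ is $2\pi\sinh\frac{(p-\nu)\omega}2/\sinh\frac{p\omega}2$. Summing over $\mathcal J$, we find

$$e_n(x):=-(K*b_n)(x)=-\int_{-\infty}^{\infty}\frac{\sinh\frac{m\omega}2\,\sinh\frac{(p-M)\omega}2}{\sinh\omega\,\sinh\frac{p\omega}2}\cos\omega x\,d\omega .\tag{12}$$

For $p=\infty$, the ratio of the factors containing $p$ is $e^{-M|\omega|/2}$. The function $e_n$ is analytic for $|\operatorname{Im}x|<1$ and vanishes at infinity. The addition formula for $\sinh$ gives

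$$e_n(x+\tfrac i2)+e_n(x-\tfrac i2)=-b_n(x),\qquad e_{n-1}+e_{n+1}+b_n=\delta_{nk}\,\varepsilon.\tag{13}$$

For finite $p$ we also have $e_p=0$ and $e_{p-2}=-f_{p-k}$. The first identity in (13) continues $e_n$ to the whole plane. Its poles are simple and occur only where $ix-s-S$ is an integer.

Put $t_n=e^{\beta e_n}z_n$ and $w_n=e^{-\beta\delta_{nk}\varepsilon}$. Equations (10) and (11) become

$$t_n(x+\tfrac i2)\,t_n(x-\tfrac i2)=1+w_n(x)\,t_{n-1}(x)\,t_{n+1}(x),\qquad t_p=t_{p-2}+2\cosh\tfrac{p\theta}2 .\tag{14}$$

The phases are labelled by

$$j=m\quad(c\text{ real}),\qquad j=\#\{J\in\mathcal J:J>a\}\quad(c=ia).\tag{15}$$

For $\gamma=0$, Eq. (5) shows that the lowest multiplet of the boundary bond has total spin $s+S-j$. We show in the next section that the ground state energy of the impurity is

$$E=\begin{cases}e_n(c),& m-j\text{ even},\\[1mm] e_n(ia)-\dfrac{\pi}{\sin\pi(a-|s-S|-1)},& m-j\text{ odd}.\end{cases}\tag{16}$$

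## IV. TBA and physical properties

### (i) The integral equations

Write $\mathrm{ch}_n(\theta)=\sum_{r=-S}^Se^{r\theta}$. For real $x$ and $n\le p-1$, the operator $A_n(x)$ is Hermitian, so

$$e^{-\beta\|A_n(x)\|}\le z_n(x)/\mathrm{ch}_n(\theta)\le e^{\beta\|A_n(x)\|}.\tag{17}$$

By (11), $z_p$ is also positive on the real axis. Since $z_n(\bar x)=\overline{z_n(x)}$, the left side of (10) equals $|z_n(x\pm\frac i2)|^2$ for real $x$. The right side is strictly positive. Thus $z_n$ has no zero on the edges of the strip $|\operatorname{Im}x|\le\frac12$.

At infinity in the strip, $z_n\to\mathrm{ch}_n>0$, locally uniformly in $\beta$. By the argument principle, the number of zeros in the strip is independent of $\beta$. At $\beta=0$ we have $z_n=\mathrm{ch}_n$, so there are none.

Hence $\ell_n=\ln t_n$ is bounded and analytic in the strip. Put $Y_n=w_nt_{n-1}t_{n+1}$ and $L_n=\ln(1+Y_n)$. By (14), $\operatorname{Re}\ell_n=L_n/2$ on both edges. The Poisson formula for the strip now gives the TBA equations on the real line:

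$$\ell_n=K*\ln\big(1+w_ne^{\ell_{n-1}+\ell_{n+1}}\big),\qquad 1\le n\le p-1,\quad\ell_0=0.\tag{18}$$

They are completed by

$$e^{\ell_p}=e^{\ell_{p-2}}+2\cosh\tfrac{p\theta}2\quad(p<\infty),\qquad \lim_{n\to\infty}\sup_x|\ell_n-\ln\mathrm{ch}_n|=0\quad(p=\infty).\tag{19}$$

The second condition follows from (17), because $\|A_n\|$ and $e_n$ are $O(1/n)$. By (6), all derivatives of $\ell_n$ in $\beta$ and $\theta$ are bounded in $x$. We may therefore differentiate (18) under the integral.

### (ii) Comparison and convexity

Call a family of bounded functions a *subsolution* if it satisfies (18), and the first equation of (19) when $p<\infty$, with $\le$ in place of $=$. Define a *supersolution* with $\ge$. We also allow $w_k=0$.

**Lemma.** *Let $\ell$ be a subsolution and $\ell'$ a supersolution. If $p=\infty$, assume also that $\sup_x(\ell_n-\ell_n')\le o(n)$. Then $\ell\le\ell'$.*

*Proof.* Put $\Delta_n=\sup_x(\ell_n-\ell'_n)_+$. The function $u\mapsto\ln(1+we^u)$ has slope in $[0,1]$, and $\int K=\frac12$. Hence $2\Delta_n\le\Delta_{n-1}+\Delta_{n+1}$, with $\Delta_0=0$. Such a sequence either vanishes, or eventually increases strictly and at least linearly. The second case contradicts $\Delta_p\le\Delta_{p-2}$ for finite $p$, and $\Delta_n=o(n)$ for $p=\infty$. ∎

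The Lemma has four consequences.

1. The solution is unique. It is therefore even in $x$ and in $\theta$.
2. It decreases with $\beta$, because a solution at larger $\beta$ is a subsolution.
3. It is jointly convex in $(\beta,\theta)$. Indeed, the right sides of (18) and (19) are convex in $(\beta,\theta,\ell)$ after taking logarithms in (19), and $\ln\mathrm{ch}_n$ is convex. So the average of two solutions is a supersolution at the midpoint.
4. It satisfies $g_n\le t_n\le\mathrm{ch}_n$, where

$$g_n(\theta)=\begin{cases}d_n,&n\le k,\\ \mathrm{ch}_{n-k}(\theta'),&n\ge k,\end{cases}\qquad\theta'=\frac{p\,\theta}{p-k}.\tag{20}$$

For the last point, note that $d_n$ and $\mathrm{ch}_n$ both obey $y_n^2=1+y_{n-1}y_{n+1}$, and that $d_k=1$. Also $\mathrm{ch}_{p-k}(\theta')-\mathrm{ch}_{p-k-2}(\theta')=2\cosh\frac{p\theta}2$. Thus $\ln g_n$ solves the system with $w_k=0$, and is a subsolution for every $\beta$.

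It follows that $L_n$ is also convex in $(\beta,\theta)$ and decreasing in $\beta$. Call $c$ a *Kondo coupling* if it is real, or if $c=ia$ with $|a|\le\frac12$. For such $c$, the Poisson formula and evenness give

$$\ell_n(c)=\int L_n(y)\,d\nu_c(y),\qquad d\nu_c=\operatorname{Re}K(c-y)\,dy .\tag{21}$$

Here $\nu_c$ is a positive measure of mass $\frac12$, which becomes a point mass at $0$ when $|a|=\frac12$. Therefore $\ln z_n(c)$ is convex in $(\beta,\theta)$, in particular along the line $\theta=\beta B$. We have proved the following.

**Theorem 1.** *Equations (18) and (19) have a unique solution with each $\ell_n$ bounded. For every Kondo coupling and all $T>0$ and $B$,*

$$F_{\rm imp}=e_n(c)-T\int L_n\,d\nu_c .\tag{22}$$

*The impurity specific heat and susceptibility are nonnegative, so the impurity entropy is nondecreasing in $T$. At other couplings, $z_n$ is determined from this solution by finitely many steps of (14), and by continuity.*

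### (iii) Low temperature at Kondo couplings

Write $f\simeq g(\theta)e^{-\beta E}$ if, as $\beta\to\infty$, the function $\phi=e^{\beta E}f$ satisfies

- $\phi\to g$, $\ \beta\partial_\beta\phi\to0$ and $\partial_\theta\phi\to g'$ for every $\theta$;
- $\partial_\theta^2\phi\to g''$ at $\theta=0$.

For positive $g$, this relation is preserved by products, quotients and sums. In a sum, the terms with the lowest $E$ survive. We now prove that

$$t_n(c)\simeq g_n(\theta)\quad\text{at every Kondo coupling, uniformly for }c=ia,\ |a|\le\tfrac12 .\tag{23}$$

As $\beta\to\infty$, $\ell_n$ decreases to a solution of the system with $w_k=0$. For $p=\infty$, this limit differs from $\ln g_n$ by $O(1)$ as $n\to\infty$, by point 4 above. The Lemma shows that the limit equals $\ln g_n$.

Convolutions of $K$ with uniformly bounded functions are equicontinuous, so the convergence is locally uniform in $x$. The measures $\nu_{ia}$ are tight, so (21) gives uniform convergence in $a$. Convexity then gives convergence of $\partial_\theta\ell_n$, together with
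$$0\le-\beta\partial_\beta\ell_n\le2\,[\ell_n(\beta/2)-\ell_n(\beta)]\to0 .$$

It remains to treat $v_n=\partial^2_\theta\ell_n|_{\theta=0}$. With $q_n=Y_n/(1+Y_n)$ evaluated at $\theta=0$, it satisfies

$$v_n=K*\big[q_n(v_{n-1}+v_{n+1})\big].\tag{24}$$

We must show that $v_n\to v_n^*:=(\ln g_n)''(0)$.

For $p<\infty$, differentiate (18) and (19) $r$ times in $\theta$. The suprema of $|\partial^r_\theta\ell_n|$ obey the inequalities in the proof of the Lemma, up to additive constants controlled by lower derivatives. By induction on $r$, they are bounded uniformly in $\beta$. A bounded third derivative and the convergence of $\ell_n$ imply $v_n\to v_n^*$.

For $p=\infty$, put $G_n=\ell_n(\theta)-\ell_n(0)\ge0$. Then
$$G_n=K*\ln\big(1-q_n+q_ne^{G_{n-1}+G_{n+1}}\big).$$
The proof of the Lemma applies to this system. Its right side increases with $q_n$, and $q_n$ decreases with $\beta$. So $G_n$ decreases with $\beta$ and lies between its values at $\beta=\infty$ and $\beta=0$. Dividing by $\theta^2/2$ and letting $\theta\to0$, we find that $v_n$ decreases with $\beta$ and that
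$$v_n^*\le v_n\le n(n+2)/12 .$$

Both $\lim v_n$ and $v_n^*$ solve (24) with $q_n^*=1-g_n(0)^{-2}$. The supremum $\Delta_n$ of their difference is $O(n)$ and obeys $2\Delta_n\le q_n^*(\Delta_{n-1}+\Delta_{n+1})$. Since $q_k^*=0$, we get $\Delta_n=0$ for $n\le k$. For $n>k$, the same inequality shows that $\Delta_n/v_n^*$ is nondecreasing. This ratio tends to zero, since $v_n^*=(n-k)(n-k+2)/12$. Hence it vanishes.

In both cases $\partial_\theta^2L_n=q_n(v_{n-1}+v_{n+1})$ converges boundedly and locally uniformly. Equation (21) then completes the proof of (23).

### (iv) Low temperature at all couplings

For $a>\frac12$, Eq. (14) expresses $t_n(ia)$ through $t_{n\pm1}(i(a-\frac12))$ and $t_n(i(a-1))$. The expression contains no subtraction, which is the positivity familiar from cluster algebras [20]. Relations $\simeq$ can therefore be propagated outward from (23). The recursion preserves the range $a<p-(n+k)/2$.

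Assume first that $a-(n+k)/2$ is not an integer. This condition is also preserved by the recursion. So is the quantity
$$\Omega=\exp\frac{\beta\pi}{|\sin\pi(a-\frac{n+k}2)|}\ \ge\ e^{\pi\beta}.$$
Put $\rho=\lceil\frac{n+k}2-a\rceil$. Then (15) reads $j=\min(m,\max(\rho,0))$. Let $\sigma=0$ if $m-j$ is even, and $\sigma=(-1)^{j-\rho}$ if it is odd. We claim that

$$t_n(ia)\simeq\mathrm{ch}_{n-j}(\theta')\,d_j\,\Omega^{\sigma}.\tag{25}$$

For $|a|\le\frac12$ we have $j=m$, and (25) is (23). We proceed by induction in steps of $\frac12$. It suffices to check that the right side of (25) satisfies (14) to leading order at each centre $x=ia_0$ with $a_0>0$.

Let $\rho=\lceil\frac{n+k+1}2-a_0\rceil$, and label each function by its pair $(n,\rho)$. The left side of (14) contains $(n,\rho)$ and $(n,\rho-1)$. The right side contains $(n-1,\rho-1)$ and $(n+1,\rho)$. When $n=k$, we have $w_k(ia_0)=\Omega^{(-1)^{k-\rho}}$. There are three cases.

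*Case $\rho>m$.* All four functions have maximal $j$ and $\sigma=0$. For $n\ne k$, the relation is $g_n^2=1+g_{n-1}g_{n+1}$, which holds. For $n=k$, the condition $a_0>0$ forces $\rho=k+1$. Then $w_k=\Omega^{-1}\to0$, and the relation is $g_k^2=1$.

*Case $1\le\rho\le m$.* The left side is $\mathrm{ch}_{n-\rho}\,\mathrm{ch}_{n-\rho+1}\,d_\rho\,d_{\rho-1}\,\Omega$. The product on the right has the same prefactor. For $n\neq k$, exactly one of its two factors has $\sigma=1$, and the other has $\sigma=0$. For $n=k$, its total exponent is $1+1-1$ if $k-\rho$ is odd, and $0+0+1$ if it is even. So the exponent is always 1, and the term 1 in (14) is negligible.

*Case $\rho\le0$.* All four functions have $j=0$. The exponents on the left cancel, and so do those on the right for $n\ne k$. For $n=k$, the two exponents on the right add up to $-(-1)^{k-\rho}$, which cancels $w_k$. The relation is $\mathrm{ch}_n^2=1+\mathrm{ch}_{n-1}\mathrm{ch}_{n+1}$, which holds.

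The function $t_p$ is needed only for $a_0<(p-k)/2$. There $t_{p-2}\simeq g_{p-2}$ by induction, and the second equation of (14) gives $t_p\simeq g_p$, as required. This proves (25). Checking the sign of the sine in (16), we have $\Omega^\sigma=e^{-\beta(E-e_n)}$.

Finally, let $a-(n+k)/2$ be an integer, with $a\notin\mathcal J$. The limits above are uniform at nearby values of $a$, by (23) and $\Omega\ge e^{\pi\beta}$. The function $z_n(ia)$ and its derivatives are continuous at this point. On both sides, $E$ is given by one meromorphic expression with at most a simple pole. There is no pole, because $|z_n|\le\mathrm{ch}_ne^{\beta\|A_n\|}$ gives $E\ge-\|A_n\|$. The result therefore extends by continuity.

**Theorem 2.** *Let $c$ be real, or let $c=ia$ with $0\le a<p-s-S$ and $a\notin\mathcal J$. With $j$ and $E$ given by (15) and (16),*

$$z_{2S}(c)\simeq d_j\;\mathrm{ch}_{2S-j}\!\Big(\frac{p\,\theta}{p-2s}\Big)\,e^{-\beta E}.\tag{26}$$

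*In particular, as $T\to0$ at zero field, the impurity energy tends to $E$ and the impurity entropy tends to $\ln[(2S-j+1)d_j]$. The susceptibility satisfies*

$$T\chi_{\rm imp}\to\Big(\frac p{p-2s}\Big)^2\,\frac{(S-\frac j2)(S-\frac j2+1)}3 .\tag{27}$$

### (v) Specific heat, susceptibility and Kondo temperature for $S=s$

Set $\theta=0$, and let $D$ denote either $\partial_\beta$ or $\partial_\theta$. The ratios $C_{\rm imp}/C_{\rm bulk}$ and $\chi_{\rm imp}/\chi_{\rm bulk}$, with bulk quantities taken per site, are both of the form $D^2\ell_k(c)/D^2\ell_k(0)$. Put $u=\ln Y_k=-\beta\varepsilon+\ell_{k-1}+\ell_{k+1}$. Then

$$\mu:=D^2L_k=q_kD^2u+q_k(1-q_k)(Du)^2\ \ge0 .\tag{28}$$

For large $\beta$, $\mu$ is strictly positive. This follows from $|\partial_\beta u|\ge\varepsilon$ for $D=\partial_\beta$, and from $v_{k+1}^*>0$ for $D=\partial_\theta$.

By (ii), both $D^2u$ and $|Du|$ are nonnegative superpositions of translates of $K$. Since $|K'|\le\pi K$, each changes by at most a factor $e^{\pi|y-y'|}$ between $y$ and $y'$. Also by (ii),
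$$e^{-\beta\varepsilon}\le Y_k\le k(k+2)\,e^{-\beta\varepsilon}.$$

Choose $y_\beta>0$ with $\beta\varepsilon(y_\beta)=1$, so that $e^{\pi y_\beta}\le2\pi\beta$. On $[y_\beta,y_\beta+1]$, the quantities $q_k(1-q_k)$ and $\beta K$ are bounded below uniformly in $\beta$. Comparing with this interval gives, for each fixed $y_0$,

$$\mu(y)\le\mathrm{const}\cdot\beta^3e^{-\beta\varepsilon(y_0)}\int K\mu\qquad(|y|\le y_0).\tag{29}$$

So the probability density $K\mu/\!\int K\mu$ moves off to infinity as $\beta\to\infty$.

Suppose $c$ is real, or $c=ia$ with $|a|<\frac12$. By (21) and evenness, the required ratio is the average, in this density, of
$$\frac{K(y-c)+K(y+c)}{2K(y)}=\frac{\cosh\pi c\,\cosh^2\pi y}{\cosh^2\pi y+\sinh^2\pi c}.$$
This function is bounded and tends to $\cosh\pi c$ as $|y|\to\infty$. Hence the ratio tends to $\cosh\pi c$.

For $\frac12\le a<1$, put $\alpha=a-\frac12$. Equation (14) gives
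$$\ell_k(ia)+\ell_k(i(a-1))=L_k(i\alpha).$$
We have $\operatorname{Re}K(y+i\alpha)\le K(y)/\cos\pi\alpha$ and $q_k(i\alpha)\le k(k+2)e^{-\pi\beta}$. So $D^2L_k(i\alpha)$ also obeys a bound of the form (29), and is negligible. The ratio thus tends to $-\cos\pi(a-1)=\cos\pi a$. At $a=\frac12$ the two terms on the left are equal, and the limit is $0$.

**Theorem 3.** *Let $S=s$, and let $c$ be real or $c=ia$ with $0\le a<1$. At zero field,*

$$\lim_{T\to0}\frac{C_{\rm imp}}{C_{\rm bulk}}=\lim_{T\to0}\frac{\chi_{\rm imp}}{\chi_{\rm bulk}}=\cosh\pi c .\tag{30}$$

*The Wilson ratio is therefore 1 whenever $c\neq i/2$.*

In the Kondo range, (30) identifies the Kondo temperature as $T_K\propto1/\cosh\pi c$. For $\frac12<a<1$, the impurity specific heat and entropy are negative at low temperature. The range of monotonicity in Theorem 1 thus cannot be enlarged for $S=s$.

## V. Discussion

Equation (26) has a simple interpretation. In phase $j$, a spin $j/2$ is overscreened by the $2s$ channels of the host and contributes the factor $d_j$. The remaining spin $S-j/2$ is free. Both factors are nontrivial exactly when $0<j<\min(2s,2S)$, which is impossible if either spin is $\frac12$. The first example is the isotropic chain with $s=S=1$, where
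$$g=1\quad(a<1),\qquad g=2\sqrt2\quad(1<a<2),\qquad g=3\quad(a>2).$$

For $S=\frac12$, Theorem 2 proves the residual entropies obtained in [8, 9]. Theorem 1 proves the monotonicity seen there in the Kondo phase, and Theorem 3 proves the negative entropy found in [8].

For $S=s$, adding (30) for the two ends and rescaling $c\to c/\gamma$ gives Eqs. (43)–(46) of [7], now for every $s$. For $S>s$, those equations predict a finite ratio $\chi_{\rm imp}/\chi_{\rm bulk}$. This is impossible, because (27) gives $T\chi_{\rm imp}$ a positive limit while $T\chi_{\rm bulk}\to0$.

As a check on (16), take $s=S=\frac12$, $\gamma=0$ and $a\downarrow1$. Equation (16) gives $E\to2\ln2-1$. In this limit the boundary bond locks into a triplet, leaving a spin-1 impurity with $c=i/2$ on a chain shorter by one site. Its energy is $e_2(i/2)-e_1(0)=2\ln2-1$, in agreement.

Our results have three limitations. Equations (9) and (10) hold for generic anisotropy, but the closure (11), and hence the theorems, require $\gamma=\pi/p$ or $\gamma=0$. The limit $T\to0$ is taken after $N\to\infty$. Finally, we have not computed the corrections to (26) outside the exactly screened phase; these would give the critical exponents of the intermediate phases.
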